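\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fr}{\mathrm{Frob}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Hatada's Congruences for Siegel Modular Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
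Tate and Serre showed that elliptic eigenforms of $p$-power level are Eisenstein
modulo $p$ for $p=2,3$. Hatada showed that in level one the eigenvalue of $T(\ell)$
is $1+\ell$ modulo $24$. We extend both results to vector-valued Siegel modular
forms of degree two. In particular, for every cuspidal eigenform of level one and
cohomological weight, the eigenvalue of $T(\ell)$ is $2(1+\ell)$ modulo $24$ for all
primes $\ell\geq5$. We also prove $2$-adic congruences in degree three. The proof
bounds the Galois action on the twisted cohomology of hyperplane complements,
uniformly in the coefficients, and applies this bound to the reflection
arrangements of types $A_n$, $E_6$, $E_7$ and $G_{32}$.
\end{abstract}

\section{Introduction}

Let $G_\Q$ be the absolute Galois group of $\Q$. At the primes $2$ and $3$, the
representations of $G_\Q$ attached to elliptic modular forms satisfy congruences
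that do not depend on the form or on its weight. Whether the same happens for
Siegel modular forms of higher degree has, as far as we know, remained open.
The question bears on the non-vanishing of Hecke eigenvalues. It also bears on
Gross's proposal \cite{Gro} to construct non-solvable number fields ramified at a
single small prime from automorphic forms on larger groups.

There are two classical results. Tate \cite{Tat} for $p=2$ and Serre \cite{Ser}
for $p=3$ proved that every continuous semi-simple representation
$G_\Q\to\GL_2(\overline{\F}_p)$ unramified outside $p$ and $\infty$ is a sum of powers of the
mod $p$ cyclotomic character. Hatada \cite{Hat} proved that the eigenvalues of a
level one elliptic eigenform satisfy
\[
  a_\ell\equiv1+\ell \pmod{24}\qquad(\ell\geq5\text{ prime})
\]
in the ring of algebraic integers. Even modulo $6$ this does not follow from the
first result, which only gives congruences modulo prime ideals of the Hecke
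field. Tate and Serre use discriminant bounds, which weaken quickly as the
dimension grows. Hatada uses period polynomials.

In this paper we prove analogues of these results in degrees two and three.
Let $F$ be a cuspidal Siegel eigenform of degree $g$ and weight
$k_1\geq\dots\geq k_g$. At a prime $\ell$ not dividing the level, let
$\alpha_0,\beta_1,\dots,\beta_g$ be its Satake parameters. The \emph{spinor
parameters} are the $2^g$ numbers $\alpha_S=\alpha_0\prod_{i\in S}\beta_i$, for
$S\subset\{1,\dots,g\}$. The spinor polynomial and the eigenvalue of $T(\ell)$ are
\begin{equation}\label{eq:lambda}
  Q_\ell(X)=\prod_S(1-\alpha_SX),\qquad
  \lambda(\ell)=\sum_S\alpha_S=\alpha_0\prod_{i=1}^g(1+\beta_i).
\end{equation}
We use the arithmetic normalization. In level one this means that
\begin{equation}\label{eq:pair}
  \alpha_S\,\alpha_{S^c}=\ell^w,\qquad w=k_1+\dots+k_g-\tfrac{g(g+1)}2 .
\end{equation}
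A congruence modulo $N$ between algebraic numbers is required to hold under every
embedding $\Qb\to\Qb_p$ with $p\mid N$. For algebraic integers this is the usual
notion.

\begin{theorem}\label{thm:hatada}
Let $F$ be a cuspidal eigenform of level one with $k_g\geq g+1$.
\begin{enumerate}
\item[(i)] Let $g=2$. For every prime $\ell\geq5$,
\[
  \lambda(\ell)\equiv2(1+\ell)\pmod{24},
\]
and this holds modulo $48$ if $\ell\not\equiv3\pmod8$. Moreover, if
$N\in\{2,3,4\}$ and $\ell\equiv1\pmod N$, then all $\alpha_S\equiv1\pmod N$.
\item[(ii)] Let $g=3$. For every odd prime $\ell$, all $\alpha_S\equiv1\pmod2$ and
$\lambda(\ell)\equiv0\pmod8$. If $\ell\equiv1\pmod8$, then
$\lambda(\ell)\equiv8\pmod{16}$.
\end{enumerate}
\end{theorem}

Thus in degree two, for $\ell\geq5$, the eigenvalue $\lambda(\ell)$ can vanish only if
$\ell\equiv-1\pmod{12}$. We have not been able to decide whether the congruence
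in (i) also holds modulo $48$ for $\ell\equiv3\pmod8$.

Modulo prime ideals we can allow any $p$-power level, and also the
non-cohomological weights with $k_2=2$.

\begin{theorem}\label{thm:tate}
Let $p\in\{2,3\}$, and let $F$ be a cuspidal eigenform of degree two, of principal
level $p^n$, with $k_2\geq2$. Then for every prime $\ell\neq p$ and every place
$\mathfrak p$ of $\Qb$ above $p$,
\[
  Q_\ell(X)\equiv(1-X)^2(1-\ell X)^2\pmod{\mathfrak p}.
\]
\end{theorem}

In particular these forms yield no non-solvable field ramified only at $2$ or only
at $3$.\footnote{Hilbert modular forms do yield such fields, see \cite{Dem}. We
make no claim about four-dimensional mod $p$ representations that are not known
to be modular.}

The earlier results that we know are of three kinds. Moon \cite{Moo} carried the
discriminant method to some representations of dimension greater than two, under
additional hypotheses. Chenevier and Lannes \cite[\S10.4]{CL} proved congruences,
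including some at $2$ and $3$, for four particular forms of degree two. Finally,
Calegari--Emerton \cite{CE} and Pan \cite{Pan} proved qualitative versions of
Hatada's theorem, which do not give explicit congruences for Siegel forms.

Both theorems come from a statement about cohomology. Let $\cA_g$ be the moduli
stack of principally polarized abelian varieties of dimension $g$ over $\Q$.
A continuous $p$-adic representation $W$ of $\GSp_{2g}(\Z_p)$ defines a lisse sheaf
on $\cA_g$, also written $W$. Let $\V$ be the $H^1$ of the universal family, and let
$\Gamma(p)$ be the kernel of $\GSp_{2g}(\Z_p)\to\GSp_{2g}(\F_p)$. We say that a group
\emph{acts trivially modulo $\varpi$} on a representation if it preserves a lattice
$L$ and acts trivially on $L/\varpi L$.

\begin{theorem}\label{thm:coh}
Let $(g,p)$ be one of $(1,2)$, $(2,2)$, $(3,2)$, $(1,3)$, $(2,3)$.
\begin{enumerate}
\item[(i)] Let $\varpi$ be a non-unit dividing $p$. If $\Gamma(p)$ acts trivially
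modulo $\varpi$ on $W$, then $G_{\Q(\mu_p)}$ acts trivially modulo $\varpi$ on the
semi-simplification of $H^*_c(\cA_{g,\Qb},W)$.
\item[(ii)] Let $p=2$ and $g\leq2$. For every $d\geq0$, the semi-simplification of
$H^*_c(\cA_{g,\Qb},\V^{\otimes d})$ has a stable lattice $L$ such that $G_\Q$ acts
trivially on $L/2L$ and $G_{\Q(i)}$ acts trivially on $L/4L$.
\end{enumerate}
\end{theorem}

The proof of this theorem uses no automorphic forms, and it applies equally to moduli of
curves.

\begin{corollary}\label{cor:curves}
Let $g\leq3$, let $2g-2+n>0$, and let $\ell$ be an odd prime. Every eigenvalue of
Frobenius on the cohomology of $\overline{\cM}_{g,n}$ over $\overline{\F}_\ell$ is
congruent to $1$ modulo $2$.
\end{corollary}

The argument has two parts.
\begin{enumerate}
\item[i)] On a punctured line, triviality modulo $\varpi$ passes from a sheaf to its
cohomology with no loss, whatever the rank of the sheaf. This can be iterated, and
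so it holds on the complement of any hyperplane arrangement. The refinement
modulo $4$ uses the Galois action on inertia generators, in the manner of Ihara
\cite{Iha} and Anderson--Ihara \cite{AI}.
\item[ii)] For the pairs $(g,p)$ above, $\cA_g$ can be built from hyperplane
complements on which the $p$-torsion is constant. In genus three this rests on
Looijenga's description of plane quartics by $E_6$ and $E_7$ \cite{Loo}. For
$(g,p)=(2,3)$ it rests on the classical relation between the quintic and the
complex reflection group $G_{32}$.
\end{enumerate}
These are carried out in Sections 2 and 3. The congruences are deduced in Section 4.

\section{Small representations and hyperplane complements}

\subsection{Definitions}

Let $p$ be a prime, let $K=\Q(\mu_p)$, and let $\chi$ be the cyclotomic character.
Representations are continuous and finite-dimensional over a finite extension $E$
of $\Q_p$, with ring of integers $\cO$. Fix a non-unit $\varpi\in\cO$ dividing $p$.

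A representation of a profinite group is \emph{small} if the group acts trivially
modulo $\varpi$ on it. A lisse sheaf on a connected $K$-variety $Y$ is small if it is
small as a representation of the arithmetic fundamental group $\pi_1(Y)$.

Smallness passes to direct sums, tensor products and duals. It passes to
subrepresentations and quotients, on taking the intersection with the lattice or its
image. The character $\chi$ of $G_K$ is small. The semi-simplification of a
representation is small if and only if all its irreducible constituents are, so
this last property is also stable under extensions.

\begin{lemma}\label{lem:prop}
A representation of a pro-$p$ group becomes small after enlarging $E$ and choosing
$\varpi$ suitably.
\end{lemma}

\begin{proof}
Let $\pi$ be a uniformizer of $E$. Some stable lattice has a basis $e_1,\dots,e_m$
in which the group is upper unitriangular modulo $\pi$. Take $\varpi=\pi^{1/m}$ and
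the lattice with basis $\varpi^je_j$.
\end{proof}

\subsection{Punctured lines}

\begin{lemma}\label{lem:line}
Let $k$ be a field containing $K$, let $a_1,\dots,a_r\in k$ be distinct, and let
$U=\mathbb A^1_k\setminus\{a_1,\dots,a_r\}$. Let $L$ be a lisse sheaf of free
$\cO$-modules on $U$ such that $\pi_1(U)$ acts trivially on $L/\varpi L$. Put
$H^q=H^q(U_{\bar k},L)$.
\begin{enumerate}
\item[(a)] The group $G_k$ acts trivially on $H^q/\varpi H^q$.
\item[(b)] Let $p=\varpi=2$ and $b\in U(k)$. Suppose that $-1$, all $a_i-a_j$ and
all $b-a_j$ are squares in $k$, and that $G_k$ acts trivially on $L_b/4L_b$. Then
$G_k$ acts trivially on $H^q/4H^q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only $q=0,1$ occur. The module $H^0$ is a saturated submodule of $L$, so both claims
hold for it. The group $\Pi=\pi_1(U_{\bar k})$ is free profinite on generators
$x_1,\dots,x_r$ of inertia groups above $a_1,\dots,a_r$. Let $Z=Z^1(\Pi,L)$ be the
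module of continuous cocycles. Evaluation at the $x_i$ identifies $Z$ with $L^r$.
The group $\pi_1(U)$ acts on $Z$ by
$(\sigma\phi)(x)=\sigma\,\phi(\sigma^{-1}x\sigma)$, and $H^1$ is an equivariant
quotient of $Z$. So it is enough to study $Z$.

(a) The module $Z/\varpi Z$ embeds in
\[
  Z^1(\Pi,L/\varpi L)=\mathrm{Hom}(\Pi,\F_p)\otimes_{\F_p}L/\varpi L .
\]
The group $\mathrm{Hom}(\Pi,\mu_p)$ is spanned by the Kummer classes of the
functions $z-a_i$, which are defined over $k$. Since $\mu_p\subset k$, the group $\pi_1(U)$
acts trivially on both factors.

(b) View $G_k$ as a subgroup of $\pi_1(U)$ by means of $b$. Let $\Phi\subset\Pi$
be the closed subgroup generated by the squares. We claim that for $\sigma\in G_k$
and each $i$,
\begin{equation}\label{eq:conj}
  \sigma x_i\sigma^{-1}=y\,x_i^{e}\,y^{-1}\qquad
  \text{with }y\in\Phi\text{ and }e\in1+4\widehat{\Z}.
\end{equation}
Let $U_1\to U$ be the cover given by $u_j^2=z-a_j$ for $1\leq j\leq r$. Its geometric
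fundamental group is $\Phi$. By hypothesis, the points of $U_1$ above $b$ are
$k$-rational, and so are the points of its completion above $a_i$. The first fact
shows that $\sigma$ acts on $U_1\otimes_k\bar k$ through $\bar k$ alone. By the second,
$\sigma$ fixes the points above $a_i$. Hence, if $\tilde a_i$ is the cusp of the
universal cover fixed by $x_i$, then $\sigma\tilde a_i=y\tilde a_i$ for some
$y\in\Phi$. The element $y^{-1}\sigma$ lies in the decomposition group of
$\tilde a_i$, so it acts on inertia by the cyclotomic character. This character is
$1$ modulo $4$ because $\sqrt{-1}\in k$. This proves \eqref{eq:conj}.

Now let $\phi\in Z$ and $x=x_i$. Since $\Pi$ acts trivially on $L/2L$, the group
$\Phi$ acts trivially on $L/4L$, and $\phi(\Phi)\subset2L$. Therefore
\[
  \phi(yx^ey^{-1})=y\,\phi(x^e)+(1-yx^ey^{-1})\,\phi(y)\equiv\phi(x^e)\pmod{4L}.
\]
Also $\phi(x^4)=(1+x^2)(1+x)\phi(x)\in4L$, so $\phi(x^e)\equiv\phi(x)\pmod{4L}$.
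As $\sigma$ acts trivially on $L/4L$, we obtain
$(\sigma^{-1}\phi)(x_i)\equiv\phi(x_i)\pmod{4L}$ for every $i$. This says that
$\sigma^{-1}\phi-\phi\in4Z$.
\end{proof}

We shall apply the lemma in families. Let $S$ be a smooth connected $K$-variety, let
$a_1,\dots,a_r$ be functions on $S$ with invertible differences, and let
$f\colon Y\to S$ be the complement of their graphs in $\mathbb A^1_S$. In
characteristic zero every lisse sheaf is tame along the boundary. So for $L$ lisse on $Y$, the
sheaves $R^qf_*L$ and $R^qf_!L$ are lisse and commute with base change. For
$V=L[1/p]$, Poincar\'e duality gives
\begin{equation}\label{eq:dual}
  R^qf_!V\cong(R^{2-q}f_*V^\vee)^\vee(-1).
\end{equation}
The Galois group of the function field of $S$ surjects onto $\pi_1(S)$. Hence
Lemma~\ref{lem:line}(a), at the generic point, gives the following.
\begin{equation}\label{eq:step}
  \parbox{0.8\textwidth}{If $\pi_1(Y)$ acts trivially on $L/\varpi L$, then $\pi_1(S)$
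  acts trivially on $L'/\varpi L'$, where $L'=(R^qf_*L)/\mathrm{torsion}$.}
\end{equation}

\subsection{Hyperplane complements}

A \emph{hyperplane complement} is the complement in $\mathbb A^n_K$ of finitely many
affine hyperplanes, each defined over $K$.

\begin{proposition}\label{prop:arr}
Let $V$ be a small sheaf on a hyperplane complement $Y$. Then the
semi-simplification of $H^*_c(Y_{\Qb},V)$ is a small representation of $G_K$.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Project to
$\mathbb A^{n-1}$. Each hyperplane is either the preimage of a hyperplane of
$\mathbb A^{n-1}$ or the graph of an affine function $a_i$. Stratify
$\mathbb A^{n-1}$ using the hyperplanes of the first kind and the zero sets of the
non-constant $a_i-a_j$. Each stratum $S$ is a hyperplane complement of dimension
less than $n$. On $S$, each $a_i-a_j$ is either zero or invertible. So the part
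$Y_S$ of $Y$ above $S$ is empty, or is a family $f\colon Y_S\to S$ as above.
By \eqref{eq:dual} and \eqref{eq:step}, the sheaves $R^qf_!V$ are small. The result
follows from the induction hypothesis, the Leray spectral sequences of the maps
$f$, and the long exact sequences of the stratification.
\end{proof}

For the refinement modulo $4$, take $p=\varpi=2$ and put
\[
  Y_n=\{(z_1,\dots,z_n)\ :\ 0,1,z_1,\dots,z_n\text{ are distinct}\}\subset\mathbb A^n_\Q .
\]
Let $k_0=\bigcup_m\Q(i)((t^{1/m}))$, so that $G_{k_0}=G_{\Q(i)}$, and let
$b_n=(t,t^2,\dots,t^n)\in Y_n(k_0)$. The difference of two distinct elements of
$\{0,1,t,\dots,t^n\}$ has the form $\pm t^m(1+O(t))$. It is therefore a square in
$k_0$.

Call a lisse sheaf on $Y_n$ \emph{very small} if it has a lattice $L$ such that
$\pi_1(Y_n)$ acts trivially on $L/2L$ and $G_{k_0}$ acts trivially on the stalk of
$L/4L$ at $b_n$. This notion has the same stability properties as smallness, and
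$\chi$ is very small. For $n=0$ it is the property of a representation of $G_\Q$
that appears in Theorem~\ref{thm:coh}(ii).

\begin{proposition}\label{prop:conf}
If $V$ is a very small sheaf on $Y_n$, then the semi-simplification of
$H^*_c(Y_{n,\Qb},V)$ is very small.
\end{proposition}

\begin{proof}
Let $f\colon Y_n\to Y_{n-1}$ forget $z_n$. The lattice $(R^qf_*L)/\mathrm{torsion}$
satisfies the condition modulo $2$ by \eqref{eq:step}. It satisfies the condition
modulo $4$ by Lemma~\ref{lem:line}(b), applied to the fibre above $b_{n-1}$ with
$b=t^n$. By \eqref{eq:dual}, the sheaves $R^qf_!V$ are very small. Conclude by
induction and the Leray spectral sequence.
\end{proof}

\section{Proof of the cohomological theorem}

We now prove Theorem~\ref{thm:coh}. All stacks below are separated Deligne--Mumford
stacks of finite type.

Consider stacks over $K$ equipped with a principally polarized abelian scheme $A$.
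The \emph{$p$-linear} ones form the smallest class with the following properties.
\begin{enumerate}
\item[(L1)] A hyperplane complement on which $A[p]$ is constant is $p$-linear.
\item[(L2)] A stack with a finite stratification by $p$-linear substacks is $p$-linear.
\item[(L3)] If $\cY\to\cX$ is finite, flat and surjective, and $\cY$ is $p$-linear,
then so is $\cX$.
\item[(L4)] If $\cY\to\cX$ is a $\mathbb G_m$-torsor and $\cY$ is $p$-linear, then
so is $\cX$.
\end{enumerate}
In (L2)--(L4) the abelian scheme is pulled back from $\cX$. A product of hyperplane
complements is a hyperplane complement. It follows that a product of $p$-linear stacks,
with the product abelian scheme, is $p$-linear.

\begin{lemma}\label{lem:linear}
Let $\cX\to\cA_{g,K}$ be $p$-linear, and let $W$ be small as a representation of
$\Gamma(p)$. Then the semi-simplification of $H^*_c(\cX_{\Qb},W)$ is a small
representation of $G_K$.
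\end{lemma}

\begin{proof}
In case (L1) the fundamental group maps to $\Gamma(p)$, so
Proposition~\ref{prop:arr} applies. Case (L2) follows from the long exact sequences.
In case (L3) the trace map makes $H^i_c(\cX,W)$ a direct summand of $H^i_c(\cY,W)$.
In case (L4) use induction on $i$ and the exact sequence
\[
  H^{i-2}_c(\cX,W)(-1)\longrightarrow H^i_c(\cX,W)\longrightarrow H^{i+1}_c(\cY,W).
  \qedhere
\]
\end{proof}

Write $\cM_1$ for the stack of elliptic curves, and equip each $\cM_g$ with the
universal Jacobian $J$.

\begin{proposition}\label{prop:curves}
The stacks $\cM_1$, $\cM_2$, $\cM_3$ are $2$-linear, and $\cM_1$, $\cM_2$ are
$3$-linear.
\end{proposition}

\begin{proof}
The family
\begin{equation}\label{eq:hyp}
  y^2=x(x-1)(x-z_1)\cdots(x-z_{2g-1})
\end{equation}
has constant $J[2]$. It makes $Y_{2g-1}$ a finite \'etale cover of $\cM_1$, of
$\cM_2$, and of the hyperelliptic locus in $\cM_3$, for $g=1,2,3$ respectively. So
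these are $2$-linear. The Hesse pencil makes $\mathbb A^1\setminus\mu_3$ a finite
\'etale cover of $\cM_1$ with constant $3$-torsion over $\Q(\mu_3)$. So $\cM_1$ is
$3$-linear.

It remains to treat plane quartics for $p=2$, and $\cM_2$ for $p=3$. The flexes form
a finite flat cover of degree $24$ of the quartic locus. We stratify this cover into
hyperflexes and ordinary flexes. The Weierstrass points form an \'etale cover of
degree $6$ of $\cM_2$. The three resulting stacks of pointed curves are described
by the following normal forms (see \cite{Loo} and \cite{Tho}):
\begin{align*}
  \text{(I)}\quad & y^3=x^4+y(b_2x^2+b_5x+b_8)+b_6x^2+b_9x+b_{12},\\
  \text{(II)}\quad & y^3=x^3y+b_5x^2+x(b_1y^2+b_4y+b_7)+b_3y^2+b_6y+b_9,\\
  \text{(III)}\quad & y^2=x^5+b_4x^3+b_6x^2+b_8x+b_{10}.
\end{align*}
Each stack is $[B^\circ/\mathbb G_m]$. Here $B$ is the affine space of
coefficients, $b_j$ has weight $j$, and $B^\circ$ is the locus where the irreducible
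discriminant $\Delta$ is non-zero. By (L2)--(L4), it suffices to find a finite
\'etale cover of $B^\circ$ satisfying (L1), with $p=2,2,3$ respectively.

We use two classical facts over $\C$.
\begin{itemize}
\item There is a finite reflection group $\Sigma\subset\GL(\fh)$, all of whose
reflections have order $p$, and an isomorphism $B_\C\cong\fh/\Sigma$. The isomorphism
respects the gradings up to a rescaling. It identifies $B^\circ_\C$ with
$\fh^\circ/\Sigma$, where $\fh^\circ$ is the complement of the reflecting
hyperplanes. The group $\Sigma$ is $W(E_6)$, $W(E_7)$, $G_{32}$ respectively. See
\cite{AGV} for the first two cases and \cite{OS} for the third.
\item The geometric monodromy group $M$ of $J[p]$ on $B^\circ$ is
$\mathrm O_6^-(\F_2)$, $\Sp_6(\F_2)$, $\Sp_4(\F_3)$ respectively. See \cite{Loo},
\cite{Tho} and \cite{AC}.
\end{itemize}
We must descend $\fh^\circ$ to $K$. Put $M'=M$ in case (I), and $M'=M\times\mu_p$ in
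the other two cases. Then $|M'|=|\Sigma|$, the orders being $51840$, $2903040$ and
$155520$. Let $m$ be the homomorphism on $\pi_1(B^\circ_K)$ given by the action on
$J[p]$, together with the Kummer character of $\Delta$ in cases (II) and (III).

The geometric image of $m$ is $M'$. In the last two cases this holds because $M$ is
perfect and $\Delta$ is not a $p$-th power. The arithmetic image is also $M'$.
Indeed, the action on $J[p]$ is symplectic since $\mu_p\subset K$, and
$\mathrm O_6^-(\F_2)$ is its own normalizer in $\Sp_6(\F_2)$. So $m$ defines a
geometrically connected Galois cover $Y\to B^\circ_K$ with group $M'$, on which
$J[p]$ is constant.

The group $\pi_1(\fh^\circ)$ is generated by loops around the hyperplanes. Each such
loop maps to the $p$-th power of a loop around a general point of $\Delta=0$. The
latter loop acts on $J[p]$ by a transvection, by the Picard--Lefschetz formula. Hence $m$
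is trivial on $\pi_1(\fh^\circ)$. Comparing degrees gives $Y_\C\cong\fh^\circ$, with
$M'$ acting as $\Sigma$.

Let $P$ be the integral closure of $K[B]$ in $K(Y)$, so that $P\otimes_K\C=\C[\fh]$.
The Euler derivation of $K[B]$ extends uniquely to $K(Y)$. On $\C[\fh]$ it is a
positive rational multiple of the usual Euler derivation. The linear forms on
$\fh$ are thus an eigenspace for a rational eigenvalue, and so they descend to a
$K$-subspace of $P$. Therefore $\operatorname{Spec}P$ is a $K$-vector space on which
$M'$ acts $K$-linearly. Its reflecting hyperplanes are defined over $K$, and $Y$ is
their complement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coh}]
(i) A principally polarized abelian variety is uniquely a product of
indecomposable ones. Stratify $\cA_g$ by the dimensions $h_j$ of the factors. Each
stratum has a finite \'etale cover by the product of the indecomposable loci in the
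$\cA_{h_j}$. For $h\leq3$ the Torelli map from $\cM_h$ to the indecomposable locus
is finite and surjective \cite{OU}. It is flat, because both stacks are smooth of
the same dimension. By Proposition~\ref{prop:curves}, $\cA_g$ is $p$-linear, and
Lemma~\ref{lem:linear} applies.

(ii) Let $y^2=\prod(x-a_i)$ be a smooth curve over a field $k$ of characteristic zero,
with an odd number of roots $a_i\in k$. If all $a_i-a_j$ are squares in $k$, then
the classes $(a_i,0)-\infty$ are divisible by $2$ in $J(k)$ (see \cite{Zar}), so
$J[4]\subset J(k)$. This applies to the fibre of \eqref{eq:hyp} at $b_{2g-1}$. Hence
$\V$ and its tensor powers are very small on $Y_1$ and on $Y_3$.

Now $Y_1$ is a finite flat cover of $\cA_1$. The two strata of $\cA_2$ have the finite
flat covers $Y_3$ and $Y_1\times Y_1$. On $Y_1\times Y_1$, the sheaf $\V^{\otimes d}$
is a sum of sheaves $\V^{\otimes a}\boxtimes\V^{\otimes(d-a)}$. The result follows from
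Proposition~\ref{prop:conf} and the K\"unneth formula.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:curves}]
Take $p=\varpi=2$. By smooth and proper base change, it suffices to show that
$H^*(\overline{\cM}_{g,n,\Qb},\Q_2)$ has small constituents. The boundary strata and
the interior have finite \'etale covers by products of stacks $\cM_{h,m}$ with
$h\leq3$. So we need only treat $H^*_c(\cM_{h,m},\Q_2)$.

For $h=0$, use Proposition~\ref{prop:arr}. For $h\geq1$, the stack $\cM_{h,m}$ is open
in a fibre power of the universal curve over $\cM_h$. Its complement is stratified
by stacks $\cM_{h,m'}$ with $m'<m$. The cohomology of the fibre power is built from
Tate twists of the groups $H^*_c(\cM_h,\V^{\otimes d})$. These have small
constituents by Lemma~\ref{lem:linear} and Proposition~\ref{prop:curves}. Conclude
by induction on $m$.
\end{proof}

\section{Hecke eigenvalues}

Fix an embedding $\Qb\to\Qb_p$ and take $E$ large enough. Let $\Fr_\ell$ be a
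geometric Frobenius element and $c$ a complex conjugation. We write $R_F$ for the
semi-simple representation of $G_\Q$, unramified outside $p$, with
$\det(1-X\,R_F(\Fr_\ell))=Q_\ell(X)$.

\subsection{Degree two}

For $g=2$ and $k_2\geq3$, we use the following results of Weissauer \cite{Wei}. The
level one case is set out in \cite{Pet}. Put $d=k_1+k_2-6$.
\begin{itemize}
\item The representation $R_F$ exists. There is a character $\nu$ with $\nu(c)=-1$
such that the eigenvalues of each $R_F(\sigma)$ form two pairs with product
$\nu(\sigma)$. In particular $\tr R_F(c)=0$. In level one $\nu=\chi^{-w}$, and $w$
is odd.
\item Suppose that $F$ is neither CAP nor endoscopic. Then the constituents of $R_F$ occur in
$H^3_c$ of the Siegel threefold of the level of $F$, with coefficients in
$\V^{\otimes d}$.\footnote{Conventions differ by a dual and a twist by $\chi$ and the
central character. None of our conclusions is affected by this.}
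\item Otherwise $R_F$ is a sum of representations of dimension at most two. In level
one, $F$ is then a Saito--Kurokawa lift, and $R_F$ is the sum of two powers of $\chi$
and the representation of a level one elliptic eigenform. The latter occurs in
the cohomology of $\cA_1$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:hatada}(i)]
Write $R=R_F$.

First let $p=3$. By Theorem~\ref{thm:coh}(i) with $\varpi=3$, there is a lattice $L$
such that $G_{\Q(\mu_3)}$ acts trivially on $L/3L$. After replacing $L$ by $L+cL$, we may assume
that it is $G_\Q$-stable. If $\ell\equiv1\pmod3$, then all $\alpha_S\equiv1$ and
$\lambda(\ell)\equiv4\pmod3$. If $\ell\equiv2\pmod3$, then
$\lambda(\ell)\equiv\tr R(c)=0\pmod3$. In both cases
$\lambda(\ell)\equiv2(1+\ell)\pmod3$.

Now let $p=2$. By Theorem~\ref{thm:coh}(ii), there is a lattice $L$ with
\[
  R(G_\Q)\subset1+2\,\mathrm{End}(L),\qquad R(G_{\Q(i)})\subset1+4\,\mathrm{End}(L).
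\]
This gives the congruences for the $\alpha_S$ with $N=2$ and $N=4$.

Modulo $8$, the elements of $1+4\,\mathrm{End}(L)$ have order at most $2$ and commute
with $R(c)$. So the image of $G_\Q$ in $\GL(L/8L)$ is an elementary abelian
$2$-group. The field it cuts out is unramified at odd primes, and hence lies in
$\Q(\zeta_8)$. Thus
\[
  R(G_{\Q(\zeta_8)})\subset1+8\,\mathrm{End}(L).
\]

Let $\tau\in G_{\Q(i)}$, and let $\alpha,\alpha'$ be eigenvalues of $R(\tau)$ with
$\alpha\alpha'=\nu(\tau)$. Then
$\alpha+\alpha'=1+\nu(\tau)-(\alpha-1)(\alpha'-1)$. Summing over the two pairs gives
\begin{equation}\label{eq:trace}
  \tr R(\tau)\equiv2+2\nu(\tau)\pmod{16}.
\end{equation}
Since $w$ is odd, $\ell^w\equiv\ell\pmod8$. So $\lambda(\ell)\equiv2(1+\ell)\pmod{16}$
for $\ell\equiv1\pmod4$.

For $\ell\equiv3\pmod4$, write $\Fr_\ell=c\tau$ with $\tau\in G_{\Q(i)}$. Using
$\tr R(c)=0$ and \eqref{eq:trace}, we get
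\begin{align*}
  \lambda(\ell)&=\tr R(\tau)-4+\tr\big((R(c)-1)(R(\tau)-1)\big)\\
  &\equiv2(\nu(\tau)-1)+\tr\big((R(c)-1)(R(\tau)-1)\big)\pmod{16}.
\end{align*}
Both terms on the right are divisible by $8$, as is $2(1+\ell)$. If
$\ell\equiv7\pmod8$, then $\tau\in G_{\Q(\zeta_8)}$, and both terms are divisible by
$16$, as is $2(1+\ell)$. The embeddings into $\Qb_2$ and $\Qb_3$ were arbitrary, so
the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tate}]
Suppose first that $k_2\geq3$. We claim that the semi-simplified reduction $\bar R_F$
is trivial on $G_K$. If $F$ is CAP or endoscopic, this is the theorem of Tate and
Serre. Otherwise the constituents of $R_F$ occur in $H^3_c(\cA_{2,\Qb},W)$, where
\[
  W=E[\GSp_4(\Z/p^n)]\otimes\V^{\otimes d}.
\]
The group $\Gamma(p)$ is pro-$p$, so the claim follows from Lemma~\ref{lem:prop} and
Theorem~\ref{thm:coh}(i).

This settles the case $\ell\equiv1\pmod p$. If $p=3$ and $\ell\equiv2\pmod3$, then
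$\bar R_F(\Fr_\ell)=\bar R_F(c)$. Its eigenvalues are $1,1,-1,-1$, as required.

For $k_2=2$ we raise the weight, following Deligne and Serre. Let $\theta$ be the
degree two theta series of the $E_8$ lattice, of weight $4$ and level one. This
lattice has automorphisms of orders $2$ and $3$ with no non-zero fixed vector, so
$\theta\equiv1\pmod6$. The cusp forms of given weight and level $p^n$ with
$\mathfrak p$-integral Fourier expansions on all components form a lattice, which is stable
under the Hecke operators away from $p$. Raising the weight by $(4,4)$ changes the
formulas for these operators on Fourier coefficients only by powers of
$\ell^4\equiv1\pmod p$. Hence multiplication by $\theta$ is injective and Hecke
equivariant modulo $\mathfrak p$. By \cite[Lemme 6.11]{DS}, the eigenvalues of $F$
are congruent modulo $\mathfrak p$ to those of a cuspidal eigenform of weight
$(k_1+4,6)$ and level $p^n$. The first case applies to that form.
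\end{proof}

\subsection{Degree three}

\begin{proof}[Proof of Theorem~\ref{thm:hatada}(ii)]
Take $p=2$. It is enough to prove that for odd $\ell$,
\begin{equation}\label{eq:three}
  \alpha_S\equiv1\pmod2,\qquad\text{and}\qquad
  \beta_i\equiv1\pmod4\ \text{ if }\ell\equiv1\pmod8 .
\end{equation}
Indeed, each $\beta_i$ is a ratio of spinor parameters, so $2$ divides $1+\beta_i$.
Then $8$ divides $\lambda(\ell)$ by \eqref{eq:lambda}. If $\ell\equiv1\pmod8$, then
$\lambda(\ell)/8=\alpha_0\prod_i\frac{1+\beta_i}2\equiv1\pmod2$.

Suppose that the standard parameter of $F$ is cuspidal on $\GL_7$. By the work of
Ta\"ibi \cite{Tai}, the eight-dimensional representation $R_F$ exists, and its
constituents occur in $H^6_c(\cA_{3,\Qb},\V^{\otimes(w-6)})$. By
Theorem~\ref{thm:coh}(i), it has a lattice $L$ such that $G_\Q$ acts trivially on
$L/2L$. The image of $G_\Q$ in $\GL(L/4L)$ is then an elementary abelian $2$-group.
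As before, $G_{\Q(\zeta_8)}$ acts trivially on $L/4L$. This gives \eqref{eq:three}.

In the remaining cases we use the classification of Chenevier and Renard \cite{CR}.
The standard parameter is either the principal one or of the form
$\mathrm{Sym}^2\psi_0\oplus(\psi_1\otimes\psi_2)$. Here each $\psi_j$ is the parameter
of a level one elliptic eigenform or of the trivial representation of
$\mathrm{PGL}_2$. The standard parameter determines the spinor parameters at $\ell$
up to a common sign.

In the first case the $\alpha_S$ are, up to this sign, integral powers of $\ell$.
In the second case they are those of $\psi_0\otimes(\psi_1\oplus\psi_2)$. So they have the form
$\pm\ell^m\gamma\gamma'$, where each of $\gamma,\gamma'$ is $1$, $\ell$, or a root of the Hecke
polynomial of a level one elliptic eigenform. The exponent $m$ is an integer by
\eqref{eq:pair}, because $w$ is even. By Theorem~\ref{thm:coh}(ii) for $g=1$, the
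numbers $\gamma,\gamma'$ are $1$ modulo $2$, and they are $1$ modulo $4$ if
$\ell\equiv1\pmod4$. The common sign is trivial modulo $2$ and cancels in the ratios
$\beta_i$. This proves \eqref{eq:three}.
\end{proof}

\end{document}
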